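# Uniform bounds for prime power torsion in terms of ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over a number field $L$ with a rational point of order $p^n$. We prove that $\varphi(p^n)$ is at most a constant times the largest ramification index of $L$ at $p$. The constant depends only on the number of Galois conjugates of the geometric isogeny class of $E$. We determine the best constant for large $p$, show that no absolute constant exists, and obtain an analogue for abelian varieties.

## 1. Introduction

Suppose that an elliptic curve $E$ over a number field $L$ has an $L$-rational point of order $p^n$, with $p$ prime. How ramified must $L$ be at $p$?

By the theorem of Merel [Me], made effective for prime powers by Parent [Pa], the order $p^n$ is bounded in terms of $[L:\mathbb Q]$. Write $e_p(L)$ for the largest ramification index over $\mathbb Q$ of a prime of $L$ above $p$. Lozano-Robledo [LR2] proposed a refinement of uniform boundedness, namely an inequality
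$$\varphi(p^n)\le C\cdot e_p(L)\tag{1}$$
with a uniform constant $C$.

He proved (1) when $E$ is potentially supersingular at a prime above $p$, see [LR1]. For curves coming from a fixed number field, he obtained bounds of this shape with constants depending on that field, see [LR2]. Earlier, he and Lundell [LL] had bounded the torsion of semistable curves over $\mathbb Q$ in extensions with bounded ramification. When only the degree of the base field is fixed, Banwait and Derickx have treated unramified extensions:

**Theorem 1.1** ([BD]). *Let $k$ be a number field of degree $d$ and $E/k$ an elliptic curve. If $E$ acquires a point of order $p$ over an extension of $k$ unramified above $p$, then $p\le(3^{12d}+1)^{2^d}$.*

For curves without complex multiplication, they deduce that a bound also exists for composite orders.

We prove (1) for all primes, all reduction types and arbitrary ramification. The constant depends only on the following invariant.

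**Definition 1.2.** We denote by $d(E)$ the number of $\overline{\mathbb Q}$-isogeny classes among the Galois conjugates of $E$.

Thus $d(E)\le[\mathbb Q(j(E)):\mathbb Q]$. The curves with $d(E)=1$ are the $\mathbb Q$-curves, whose $j$-invariants have unbounded degree.

**Main Theorem.** *For $d\ge1$ put $B(d)=(1+5^{96d})^{4^d}$ and $C(d)=6\,(12d\cdot2^d)^3B(d)^4$. Let $E$ be an elliptic curve over a number field $L$, with $d(E)\le d$, such that $E(L)$ contains a point of order $p^n$. Then:*

1. *$\varphi(p^n)\le C(d)\,e_p(L)$;*
2. *if $p>C(d)$, then $\varphi(p^n)\le 6\,e_p(L)$.*

*These statements are optimal in the following sense:*

3. *the constant $6$ cannot be lowered, even for $d=1$;*
4. *$C(d)$ cannot be replaced by an absolute constant: for every $p^n\ge5$ there is an elliptic curve with a point of order $p^n$ over a number field unramified at $p$.*

In particular, (1) holds with an absolute constant for all $\mathbb Q$-curves. This does not require Elkies' boundedness conjecture for $\mathbb Q$-curves. Applying statement 1 to every prime power gives:

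**Corollary 1.3.** *Let $L/\mathbb Q$ be an algebraic extension, possibly infinite, whose ramification indices are all at most $e$. For every elliptic curve $E/L$, the group $E(L)_{\rm tors}$ is finite, of order effectively bounded in terms of $e$ and $d(E)$.*

We outline the proof. Let $\mathfrak a$ be the module of $p$-adic matrices which kill the torsion point. A scalar lies in $\mathfrak a$ only if it is divisible by $p^n$. If $e_p(L)$ is small, then $\mathfrak a$ contains small multiples of rank one matrices coming from inertia at all places above $p$. A linear identity combines these matrices into a scalar of small valuation, unless they have nearly the same image or nearly the same kernel. In that case the isogeny class contains a large stable cyclic subgroup, which we exclude by class field theory and a formal immersion. The degree of the resulting divisor on the modular curve is not controlled. However, near the cusp it depends on at most $2d$ parameters, and this suffices.

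Section 2 collects the results that we use. Section 3 studies inertia at $p$, and Section 4 proves statements 1 and 2. Statements 3 and 4 are proved in Section 5. Section 6 treats abelian varieties.

## 2. Known results

For a place $w$ of $\overline{\mathbb Q}$, let $I_w\subset G_{\mathbb Q}$ be its inertia group, so that
$$e_p(L)=\max_{w\mid p}\,[I_w:I_w\cap G_L].$$
We write $v$ for the $p$-adic valuation with $v(p)=1$, and $\chi$ for the $p$-adic cyclotomic character. For $w\mid p$ we have $\chi(I_w)=\mathbb Z_p^\times$. The reduction type of an elliptic curve at $w$ always means its potential reduction type. For the local structure of Tate modules we refer to [Se] and [ST].

The first lemma is classical.

**Lemma 2.1.** *Let $F/\mathbb Q_p$ be a finite extension with ramification index $e$. If a commutative formal Lie group over $\mathcal O_F$ has an $F$-rational point of order $p^n$, then $\varphi(p^n)\le e$.*

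*Proof.* Let $v(x)$ be the least valuation of a coordinate of $x$. The series $[p](X)-pX$ is a sum of terms of degree at least $2$ divisible by $p$, and of terms of degree at least $p$. Hence a point of order $p$ has $v(x)\le1/(p-1)$, and in general
$$v([p]x)\ge\min\{1+v(x),\,pv(x)\}.$$
By induction, a point of order $p^n$ has $v(x)\le1/\varphi(p^n)$. On the other hand, $v(x)\ge1/e$. ∎

Next we recall Elkies' construction of central curves [Elk]. Let $E/L$ have no complex multiplication. Let $K\subset L$ be the field fixed by the stabilizer of its isogeny class, so that $[K:\mathbb Q]=d(E)$.

For $\tau\in G_K$, choose an isogeny $\mu_\tau:{}^\tau E\to E$, and let $g_\tau=\mu_\tau\circ\tau$ act on each rational Tate module $V_\ell E$. Up to a factor in $\mathbb Q^\times$, the operator $g_\tau$ is independent of the choice and multiplicative in $\tau$.

The $\overline{\mathbb Q}$-isomorphism classes of curves isogenous to $E$ correspond to families $(x_\ell)_\ell$. Here $x_\ell$ is a vertex of the tree of lattice classes in $V_\ell E$, equal to $[T_\ell E]$ for almost all $\ell$. Conjugation by $\tau$ acts on these families through $g_\tau$.

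The $G_K$-orbit of $[T_\ell E]$ is finite, and is a single vertex for almost all $\ell$. The centre of the subtree that it spans is a $G_K$-stable vertex or edge. A curve is *central* if all its coordinates lie in these centres.

Let $M/K$ be the extension cut out by the action on the central curves. It is abelian of exponent at most $2$. Moreover $M\subset L$, because $G_L$ fixes $[T_\ell E]$, and hence fixes the nearer endpoint of a central edge. Local class field theory gives
$$e_p(M)\le 2^{d(E)+1}d(E).\tag{2}$$

Fix a central curve $E_0$ with a model over $M$. Identify $V_pE_0$ with $V:=V_pE$ by an isogeny, and put $T_0=T_pE_0$. Let $\rho:G_M\to{\rm GL}(T_0)$ and $\rho_E:G_L\to{\rm GL}(T_pE)$ be the two Galois representations. Their values are rational multiples of the $g_\sigma$ and have determinant $\chi$. Therefore
$$\rho_E(\sigma)=\pm\rho(\sigma)\quad(\sigma\in G_L),\qquad g_\tau\rho(\sigma)g_\tau^{-1}=\pm\rho(\tau\sigma\tau^{-1})\quad(\sigma\in G_M,\ \tau\in G_K).\tag{3}$$

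Finally, we need the following results of Parent. The first assertion rests on the theorem of Kolyvagin and Logachev.

**Theorem 2.2** ([Pa, Théorèmes 1.5, 1.6 and Proposition 1.7]). *Let $N$ be a power of $p$. Put $q=5$ if $p=3$, and $q=3$ otherwise. Let $J^e$ be the winding quotient of $J_0(N)$, and let $\pi:X_0(N)\to J^e$ be the natural map sending $\infty$ to $0$. Then $J^e(\mathbb Q)$ is finite. If $N\ge129(3\delta)^6$, the induced map from the symmetric power $X_0(N)^{(\delta)}$ to $J^e$ is a formal immersion at $(\infty,\dots,\infty)$ in characteristic $q$.*

## 3. Torsion points and inertia

In this section and the next, $d(E)\le d$ and $P\in E(L)$ has order $p^n$. Let $r\ge0$ be the largest integer such that
$$\varphi(p^r)\le6\,e_p(L).$$
Lift $P$ to a primitive vector $\tilde P\in T_pE$ and set
$$\mathfrak a=\{X\in{\rm End}(V):X\tilde P\in p^nT_pE\}.$$
This $\mathbb Z_p$-module contains $\rho_E(\sigma)-1$ for every $\sigma\in G_L$. Every scalar in $\mathfrak a$ has valuation at least $n$.

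Suppose that $E$ is ordinary or multiplicative at $w\mid p$. The Tate module of its formal group then spans a line $V_w\subset V$, compatibly with isogenies and Galois conjugation. For any model of a curve isogenous to $E$, inertia acts on $V/V_w$ by a character of order dividing $4$ or $6$.

We first dispose of two easy cases, the first of which is due to Lozano-Robledo [LR1].

**Proposition 3.1.** *Suppose that $E$ is supersingular at some place above $p$, or has complex multiplication. Then $\varphi(p^n)\le24\,e_p(L)$. If $p\ge5$, then $\varphi(p^n)\le6\,e_p(L)$.*

*Proof.* At a supersingular place, $E$ acquires good reduction over a local extension with ramification index at most $24$, and at most $6$ if $p\ge5$. The point $P$ lies in the formal group, so Lemma 2.1 applies.

Otherwise $E$ has complex multiplication by a field $F$ in which $p$ splits, and $V$ is the sum of two eigenlines for $F$. Each $V_w$ is one of them, and both occur as $w$ runs over the places above $p$.

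Let $I'\subset I_w\cap G_L$ be the kernel of the action on $V/V_w$. Since $I'$ fixes $F$, for $\sigma\in I'$ we have
$$\rho_E(\sigma)-1=(\chi(\sigma)-1)\Pi_w,$$
where $\Pi_w$ projects onto $V_w$ along the other eigenline. As $[I_w:I']\le6e_p(L)$, some $\sigma\in I'$ has $v(\chi(\sigma)-1)\le r$. So $p^r\Pi_w\in\mathfrak a$. Adding the two projectors gives $p^r\in\mathfrak a$, that is, $n\le r$. ∎

*Until the end of Section 4, we assume that $E$ has no complex multiplication and no supersingular place above $p$.*

For $w\mid p$, let $J_w$ be the group of those $\sigma\in I_w\cap G_M$ for which $\rho(\sigma)$ acts on $V/V_w$ by $\pm1$. If $p=2$, this condition is automatic, and we require in addition that $\chi(\sigma)\equiv1\bmod4$. In all cases $J_w$ is normal of index at most $3$ in $I_w\cap G_M$, and $\chi(J_w)$ is an open procyclic subgroup of $\mathbb Z_p^\times$.

For $\sigma\in J_w$, put $s(\sigma)=\pm\rho(\sigma)$, with the sign chosen so that it acts trivially on $V/V_w$. Define
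$$\Sigma=\{s(\sigma):\ w\mid p,\ \sigma\in J_w,\ \chi(\sigma)\text{ topologically generates }\chi(J_w)\}\subset{\rm GL}(T_0).$$
For $s\in\Sigma$, write $\lambda_s=\det s$. The matrix $s-1$ has rank one and trace $\lambda_s-1\ne0$.

For $\tau\in G_K$ we have $g_\tau V_w=V_{\tau w}$. By (3), it follows that $\Sigma$ is stable under conjugation by all the $g_\tau$. In particular, it is stable under conjugation by its own elements and their inverses.

If $s$ comes from $w$ and $m\ge1$, then $\lambda_s^m$ generates a closed subgroup of $\mathbb Z_p^\times$ of index at most $m[I_w:J_w]$. Hence
$$\varphi\big(p^{\,v(\lambda_s^m-1)}\big)\le m\,[I_w:J_w].\tag{4}$$
Let $c=\max_{s\in\Sigma}v(\lambda_s-1)$. Taking $m=1$ and using (2), we get
$$p^c\le12d\cdot2^d.\tag{5}$$

**Lemma 3.2.** *For every $s\in\Sigma$ we have $p^r(s-1)\in\mathfrak a$.*

*Proof.* Write $s=s(\sigma)$ with $\sigma\in J_w$. Choose $m$ with $1\le m\le[J_w:J_w\cap G_L]$ and $\sigma^m\in G_L$. By (3), $s^{2m}=\rho_E(\sigma^{2m})$. Since $s-1$ has rank one,
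$$\frac{\lambda_s^{2m}-1}{\lambda_s-1}\,(s-1)=s^{2m}-1\in\mathfrak a.$$
Because $M\subset L$, we have
$$2m[I_w:J_w]\le2[I_w:J_w\cap G_L]\le6e_p(L).$$
Thus (4) gives $v(\lambda_s^{2m}-1)\le r$. ∎

For $s,s'\in\Sigma$, put $D(s,s')=\det(s+s'-2)\in\mathbb Z_p$.

**Proposition 3.3.** *For all $s,s'\in\Sigma$ we have $n\le r+c+v(D(s,s'))$.*

*Proof.* Write $X=s-1$, $Y=s'-1$, $\lambda=\lambda_s$ and $D=D(s,s')$. As $X$ and $Y$ are singular, $D={\rm tr}X\,{\rm tr}Y-{\rm tr}(XY)$. We claim that
$$(\lambda-1)D\cdot{\rm Id}=(\lambda^2+1)Y-\lambda\,(sYs^{-1}+s^{-1}Ys)+(D-{\rm tr}(XY))\,X.\tag{6}$$
Choose a basis of $V$ in which $s={\rm diag}(\lambda,1)$, and let $a,b$ be the diagonal entries of $Y$. Then ${\rm tr}(XY)=(\lambda-1)a$ and $D=(\lambda-1)b$. The first two terms on the right of (6) add up to $(\lambda-1)^2{\rm diag}(a,b)$. The last term is $(\lambda-1)^2{\rm diag}(b-a,0)$. This proves (6).

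The right side of (6) is a $\mathbb Z_p$-linear combination of matrices $s''-1$ with $s''\in\Sigma$. By Lemma 3.2, the scalar $p^r(\lambda-1)D$ lies in $\mathfrak a$. ∎

## 4. Bounds

It remains to find a pair $s,s'$ for which $D(s,s')$ has small valuation.

### 4.1. A stable subgroup

Let $K'$ be the field fixed by the stabilizer of $[T_0]$ in $G_K$. Then $K\subset K'\subset M$ and $\delta:=[K':\mathbb Q]\le2d$.

Let $N$ be a power of $p$. A *stable pair of level $N$* consists of a lattice $T\subset V$ whose class is fixed by $G_{K'}$, and a cyclic subgroup $C\subset T/NT$ of order $N$ preserved by every $g_\tau$ with $\tau\in G_{K'}$. Here $g_\tau$ is scaled so that $g_\tau T=T$.

If $g_\tau$ acts by $a$ on $C$ and by $b$ on $(T/NT)/C$, set $\omega(\tau)=\chi(\tau)b/a$. This does not depend on the scaling, and defines a character
$$\omega:G_{K'}\to(\mathbb Z/N)^\times.$$
On $G_M$ we have $\omega=\psi^2$, where $\psi$ is the character by which $\rho$ acts on $(T/NT)/C$.

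**Lemma 4.1.** *Suppose that $t>2c$ and that $p^t$ divides every $D(s,s')$. Then there is a stable pair of level $N$, with $N^4\ge p^{t-2c}$, such that $\omega^{24}$ is unramified at all finite places.*

*Proof.* Write $s-1=p^{a_s}\,u_s\otimes\xi_s$, where $u_s\in T_0$ and $\xi_s\in{\rm Hom}(T_0,\mathbb Z_p)$ are primitive. Taking traces shows that $a_s\le c$. We have
$$D(s,s')=p^{a_s+a_{s'}}\det(u_s,u_{s'})\det(\xi_s,\xi_{s'}).$$
Put $k=\lceil(t-2c)/2\rceil$. For each pair $s,s'$, either the two vectors or the two linear forms are proportional modulo $p^k$. If any two elements of a set are related by one of two equivalence relations, then one of these relations has a single class. So there are two cases.

- All the $u_s$ span the same subgroup $C$ of $T_0/p^kT_0$. We take $T=T_0$.
- All the $\xi_s$ have the same kernel $C_0$ in $T_0/p^kT_0$. We take for $T$ the preimage of $C_0$ in $T_0$, and put $C=p^kT_0/p^kT$. Then $(T/p^kT)/C=C_0$.

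Since $\Sigma$ is stable under conjugation, $(T,C)$ is a stable pair of level $p^k$. In both cases, every $s\in\Sigma$ acts trivially on $(T/p^kT)/C$.

Let $w\mid p$. We have just shown that $\omega(\sigma)=1$ whenever $\sigma\in J_w$ and $\chi(\sigma)$ generates $\chi(J_w)$. Such elements topologically generate $J_w$, so $\omega$ is trivial on $J_w$. For $\tau\in I_w\cap G_{K'}$ we have $\tau^2\in G_M$, hence $\tau^{12}\in J_w$. So $\omega^{24}$ is unramified at $w$.

Let $w\nmid p$ and $\tau\in I_w\cap G_{K'}$. The matrix $\rho(\tau^2)^{12}$ is unipotent, so $(\psi(\tau^{24})-1)^2\equiv0\bmod p^k$. Reducing the pair modulo $N=p^{\lceil k/2\rceil}$ makes $\omega^{24}$ unramified at $w$ as well. ∎

**Proposition 4.2.** *If there is a stable pair of level $N$ for which $\omega^{24}$ is unramified at all finite places, then $N\le B(d)$.*

The proof occupies the next two subsections. The first adapts the treatment of isogenies of type 1 by Banwait and Derickx [BD], which builds on Momose [Mo]. The second follows the method of Mazur and Kamienny. For quadratic $\mathbb Q$-curves, a curve and its isogenous conjugate are combined in a similar way in [Ell] and [LF].

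Write $N=p^k$, and suppose for a contradiction that $N>B(d)$. Let $q$ be as in Theorem 2.2, and let $p^b$ be the largest power of $p$ not exceeding $q^{2\delta}$. Then $N'=p^{k-b}$ satisfies
$$N'>q^{48\delta}\ge129(3\delta)^6.\tag{7}$$

### 4.2. Reduction above $q$

**Lemma 4.3.** *The curve $E$ is multiplicative at every place $w\mid q$. Modulo $N'$, the group $C$ is the subgroup $\mu_{N'}$ given by the Tate uniformization at $w$.*

*Proof.* For each prime $\mathfrak q\mid q$ of $K'$, let $Q_{\mathfrak q}$ be its norm and $e_{\mathfrak q}$ its ramification index. Choose any place $w$ above $\mathfrak q$ and a Frobenius element $\tau_{\mathfrak q}\in G_{K'}$ at $w$. Put $z_{\mathfrak q}=\psi(\tau_{\mathfrak q}^2)$, so that $\omega(\tau_{\mathfrak q})^{24}=z_{\mathfrak q}^{24}$. Artin reciprocity, applied to the totally positive element $q$, gives
$$\prod_{\mathfrak q\mid q}z_{\mathfrak q}^{24e_{\mathfrak q}}\equiv1\bmod N.\tag{8}$$

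The element $z_{\mathfrak q}$ is a root modulo $N$ of the characteristic polynomial $f_{\mathfrak q}\in\mathbb Z[X]$ of $\rho(\tau_{\mathfrak q}^2)$. If the reduction is good, both complex roots of $f_{\mathfrak q}$ have absolute value $Q_{\mathfrak q}$, by [ST, Theorem 3]. If it is multiplicative, the roots are $\epsilon$ and $\epsilon Q_{\mathfrak q}^2$, with $\epsilon=\pm1$.

Consider the element $1-\prod X_{\mathfrak q}^{24e_{\mathfrak q}}$ of the ring $\bigotimes_{\mathfrak q}\mathbb Z[X_{\mathfrak q}]/(f_{\mathfrak q})$. By (8), it is killed by a ring homomorphism to $\mathbb Z/N$. So $N$ divides its norm
$$R=\prod_{(\alpha_{\mathfrak q})}\Big(1-\prod_{\mathfrak q}\alpha_{\mathfrak q}^{24e_{\mathfrak q}}\Big),$$
where each $\alpha_{\mathfrak q}$ runs over the roots of $f_{\mathfrak q}$. If one reduction is good, every inner product has absolute value greater than $1$. Then
$$0<|R|\le(1+q^{48\delta})^{2^\delta}\le B(d),$$
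which is impossible. Thus all the reductions are multiplicative.

Now choose a basis $t_1,t_2$ of $T$ such that $t_1$ spans the line $\mathbb Z_p(1)$ at $w$. Let $xt_1+yt_2$ generate $C$, and put $a=\min\{v(y),k\}$.

Modulo $p^a$, the group $C$ is generated by $t_1$, so $z_{\mathfrak q}\equiv\epsilon\bmod p^a$. Comparing second coordinates shows that $\rho(\tau_{\mathfrak q}^2)$ acts on $C$ by $\epsilon$ modulo $p^{k-a}$. Its determinant is $Q_{\mathfrak q}^2$, so $z_{\mathfrak q}\equiv\epsilon Q_{\mathfrak q}^2\bmod p^{k-a}$. Hence $p^{\min\{a,k-a\}}$ divides $Q_{\mathfrak q}^2-1$, and $\min\{a,k-a\}\le b$.

If $a\ge k-b$, then $z_{\mathfrak q}^{24}\equiv1\bmod N'$. Otherwise $a\le b$, and $z_{\mathfrak q}^{24}\equiv Q_{\mathfrak q}^{48}\bmod N'$. If the second case occurred for some $\mathfrak q$, then (8) would give $q^m\equiv1\bmod N'$ with $0<m\le48\delta$, contrary to (7). So $a\ge k-b$ for every choice of $w$. ∎

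### 4.3. The formal immersion

*Proof of Proposition 4.2.* Let $\Delta$ be the product of the primes $\ell\ne p$ whose centre is an edge. Consider the curves whose $p$-coordinate is $[T]$ and whose other coordinates lie in the centres. Equip each with the subgroup of order $N'$ defined by $C$. This gives a $G_{K'}$-stable set $Z$ of points of $X_0(N')$.

Starting from any curve in $Z$, the others are its quotients by the subgroups of one cyclic group of order $\Delta$. The divisor
$$\mathcal Z=\sum_{\gamma\in G_{\mathbb Q}/G_{K'}}\gamma Z$$
is defined over $\mathbb Q$. By Theorem 2.2, the sum $\pi(\mathcal Z)\in J^e(\mathbb Q)$ is a torsion point.

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_q$. By Lemma 4.3, each point of $\gamma Z$ has the form $({\rm Tate}(x),\mu_{N'})$ with $0<|x|<1$. Let $x_\gamma$ be a parameter of least valuation in $\gamma Z$. The quotient of ${\rm Tate}(x)$ by a subgroup of prime order $\ell$ other than $\mu_\ell$ has as parameter an $\ell$-th root of $x$. By minimality, the cyclic group of order $\Delta$ on ${\rm Tate}(x_\gamma)$ is therefore $\mu_\Delta$. So the parameters of $\gamma Z$ are exactly
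$$x_\gamma^m,\qquad m\mid\Delta.$$
In particular, $x_\gamma$ is determined by $\gamma Z$, and the family $(x_\gamma)$ is permuted by ${\rm Gal}(\overline{\mathbb Q}_q/\mathbb Q_q)$. Its elementary symmetric functions thus form a nonzero vector $y\in(q\mathbb Z_q)^\delta$.

The Tate parameter is a formal coordinate along $\infty$ on $X_0(N')$ over $\mathbb Z_q$, and $J^e$ has good reduction at $q$. In the formal group of $J^e$, the sum
$$\sum_{i=1}^{\delta}\ \sum_{m\mid\Delta}\pi(X_i^m)$$
is given by symmetric power series over $\mathbb Z_q$. Write it as $\Phi(Y_1,\dots,Y_\delta)$, where the $Y_j$ are the elementary symmetric functions of the $X_i$. Then $\Phi(0)=0$ and $\Phi(y)=\pi(\mathcal Z)$. Since $q$ is odd, the formal group has no nonzero torsion point over $\mathbb Q_q$. Hence $\Phi(y)=0$.

We compute the linear part of $\Phi$. Let $\theta$ be an invariant differential on the Néron model of $J^e$ over $\mathbb Z_q$, and write $\pi^*\theta=\sum_{j\ge1}a_jX^{j-1}dX$. Then
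$$\Phi^*\theta=\sum_{j\ge1}b_j\sum_iX_i^{j-1}dX_i,\qquad b_j=\sum_{m\mid\gcd(j,\Delta)}m\,a_{j/m}.$$
With $U$ an auxiliary variable held constant, we have
$$\sum_{j\ge1}U^j\sum_iX_i^{j-1}dX_i=-\,d\log\big(1-Y_1U+\dots+(-1)^\delta Y_\delta U^\delta\big).$$
So the value of $\Phi^*\theta$ at the origin is $\sum_{j\le\delta}(-1)^{j-1}b_j\,dY_j$.

For $\Delta=1$, this computes the cotangent map of the morphism in Theorem 2.2. By that theorem and (7), the map $\theta\mapsto(a_1,\dots,a_\delta)$ is surjective modulo $q$. For any $\Delta$, the passage from $(a_j)_{j\le\delta}$ to $(b_j)_{j\le\delta}$ is triangular with diagonal entries $1$. Therefore the linear part $\Lambda$ of $\Phi$ is injective modulo $q$.

Let $q^h$ be the largest power of $q$ dividing $y$, so that $h\ge1$. Then $\Phi(y)\equiv\Lambda y\not\equiv0\bmod q^{h+1}$. This contradicts $\Phi(y)=0$. ∎

### 4.4. The constant

*Proof of statements 1 and 2 of the Main Theorem.* The cases excluded in Section 3 are covered by Proposition 3.1. In the remaining case, Lemma 4.1 and Proposition 4.2 show that $t=\min_{s,s'}v(D(s,s'))$ is finite and satisfies $p^t\le p^{2c}B(d)^4$. By (5), we get $p^{c+t}\le C(d)/6$.

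Proposition 3.3 gives $n\le r+c+t$, so
$$\varphi(p^n)\le p^{c+t}\varphi(p^r)\le C(d)\,e_p(L).$$
If $p>C(d)$, then $c=t=0$. Hence $n\le r$ and $\varphi(p^n)\le6\,e_p(L)$. ∎

## 5. Optimality

### 5.1. The constant 6

Let $F=\mathbb Q(\sqrt{-3})$, let $p\equiv1\bmod3$, and let $\mathfrak p$ be a prime of $F$ above $p$. Take a curve with $j=0$ and a generator of its $\mathfrak p^n$-torsion, which is a point of order $p^n$.

By the theory of complex multiplication, the corresponding point of $Y_1(p^n)$ is defined over the ray class field $L$ of $F$ of conductor $\mathfrak p^n$. Since $Y_1(p^n)$ is a fine moduli space, the curve and the point have a model over $L$. Finally,
$$e_p(L)\le[L:F]=\varphi(p^n)/6.$$
This proves statement 3.

### 5.2. Dependence on $d$

The following is an explicit case of the construction of global points with prescribed local behaviour, compare [MB].

**Proposition 5.1.** *Let $p^n\ge5$, and let $g$ be the genus of $X_1(p^n)$. There is an elliptic curve with a point of order $p^n$ over a number field of degree at most $2g+2$ which is unramified at $p$.*

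*Proof.* Choose a rational cusp, and an integer $m\in\{2g+1,2g+2\}$ prime to $p$. By Riemann–Roch, there is a function $f$ over $\mathbb Q$ whose only pole is this cusp, of order exactly $m$. Scale it so that $f=t^{-m}(1+\cdots)$ in a rational local parameter $t$.

Then $u=f^{-1/m}=t+\cdots$ is an analytic coordinate, defined over $\mathbb Q_p$, on a small $p$-adic disc containing no other cusp. For large $k$, the points $u=\zeta p^k$ with $\zeta^m=1$ are $m$ distinct points of the fibre $f=p^{-mk}$. As $f$ has degree $m$, they make up the whole fibre.

All these points are defined over the unramified field $\mathbb Q_p(\mu_m)$. Hence any closed point of this fibre over $\mathbb Q$ is non-cuspidal, has degree at most $m$, and has residue field unramified at $p$. ∎

This proves statement 4 and finishes the proof of the Main Theorem.

*Remark 5.2.* For $n=1$ we have $g=(p-5)(p-7)/24$, so $2g+2\le p^2/12$. Any constant admissible in statement 1 therefore grows at least like $\sqrt d$.

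## 6. Abelian varieties

In higher dimension, a bound (1) depending only on the dimension and on the degree of the base field would imply the torsion conjecture. We obtain such a bound under a hypothesis at one place.

**Theorem 6.1.** *Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$. Suppose that $A$ has potentially good reduction at some place above a prime $q$. If $L/K$ is finite and $A(L)$ has a point $P$ of order $p^n$, then*
$$\varphi(p^n)\le C(g,d,q)\,e_p(L)$$
*for an effective constant $C(g,d,q)$.*

*Proof.* Here *bounded* means effectively bounded in terms of $g,d,q$. Adjoin $A[12]$ to $K$ and $L$, and also $A[2p]$ if $p\le2g+1$. This multiplies $[K:\mathbb Q]$ and $e_p(L)$ by bounded factors, and makes $A$ semistable.

We use the uniformization $A=G/\Gamma$ at a finite place $w$, see [FC, Chapters II–III]. Here $\Gamma$ is an unramified lattice, and $G$ is an extension of an abelian variety $A'$ with good reduction by an unramified torus.

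Let $Q$ be the cardinality of the residue field of $K$ at $w$. For $w\nmid\ell$, a Frobenius element has on $T_\ell A$ a characteristic polynomial $f_w\in\mathbb Z[X]$, independent of $\ell$. Its roots have absolute value $1$, $Q^{1/2}$ or $Q$. Only $Q^{1/2}$ occurs if the reduction is good.

For $w\mid p$, let $\hat A_w\subset A[p^\infty]$ be the torsion of the formal group. It is the kernel of the map from $G[p^\infty]$ to the reduction of $A'$. Inertia acts trivially on that reduction and on $\Gamma$. Lifting torsion points to $G$, we see that $\sigma-1$ maps $A[p^\infty]$ into $\hat A_w$ for every $\sigma$ in inertia. So does $f_w({\rm Frob}_w)$, since $f_w$ is divisible by the product of the Frobenius polynomials of $\Gamma$ and $A'$.

*Step 1: a small multiple of $P$ is unramified above $p$.* Fix $w\mid p$. Let $I=I_w\cap G_K$, with wild inertia subgroup $W$.

For $\sigma\in W$, the operator $1+\sigma+\dots+\sigma^{p-1}$ on $T_pA$ is $p$ times an automorphism. To see this, expand it in powers of $X=\sigma-1$. If $p>2g+1$, use that $X$ is nilpotent modulo $p$, so that $X^{2g}\in p\mathbb Z_p[X]$. Otherwise use that $X\equiv0\bmod2p$. It follows that $\sigma^{p^j}-1$ is $p^j(\sigma-1)$ times an automorphism, for every $j$.

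Let $p^j$ be the size of the $W$-orbit of $P$. Each $\sigma^{p^j}$ with $\sigma\in W$ fixes $P$, so $W$ fixes $P'=p^jP$. The size $m$ of the $I$-orbit of $P'$ is therefore prime to $p$. Both $p^j$ and $m$ divide the size of the $I$-orbit of $P$, whence
$$p^j\,m\,[I_w:I]\le e_p(L).$$

The point $Y=\sum_{P''\in I\cdot P'}(P'-P'')$ lies in $\hat A_w$, and $mP'-Y$ is fixed by $I$. So $Y$ is fixed by the stabilizer of $P'$ in $I$. By Lemma 2.1, its order $p^i$ satisfies $\varphi(p^i)\le m[I_w:I]$. Consequently $I$ fixes $p^{i+j}P$, and $p^{i+j}\le2e_p(L)$.

Let $p^h$ be the largest power of $p$ not exceeding $2e_p(L)$. Then $p^hP$ is fixed by $I_w\cap G_K$ for all $w\mid p$. The $G_K$-module $U$ that it generates is thus unramified above $p$. It suffices to show that $U$ has bounded exponent.

*Step 2: the exponent of $U$.* Suppose $U\ne0$. Write $U\cong\bigoplus_{i\le2g}\mathbb Z/p^{a_i}$ with $a_1\ge\dots\ge a_{2g}\ge a_{2g+1}=0$. Choose $k$ with $t:=a_k-a_{k+1}\ge a_1/2g$. The module $U'=(p^{a_{k+1}}U)[p^t]$ is free of rank $k$ over $\mathbb Z/p^t$, and we must bound $p^t$.

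Let $\kappa$ be the determinant character of $U'$. Inertia away from $p$ satisfies $(\sigma-1)^2=0$. If we lift the matrix of such a $\sigma$ to $\mathbb Z_p$, its eigenvalues $\lambda$ satisfy $v(\lambda-1)\ge t/2$. So $\kappa$ modulo $p^{\lceil t/2\rceil}$ is unramified at all finite places, and reciprocity gives
$$\prod_{\mathfrak q\mid q}\kappa({\rm Frob}_{\mathfrak q})^{e_{\mathfrak q}}\equiv1\bmod p^{\lceil t/2\rceil}.\tag{9}$$

If $p\ne q$, then $f_{\mathfrak q}({\rm Frob}_{\mathfrak q})$ kills $U'$, and we put $t'=t$. If $p=q$, Lemma 2.1 shows that the groups $U'\cap\hat A_w$ are killed by a bounded power $p^a$, and we put $t'=t-a$. We may assume $t'>0$. In both cases $f_{\mathfrak q}({\rm Frob}_{\mathfrak q})$ vanishes on $U'/p^{t'}U'$.

Lift the matrix of ${\rm Frob}_{\mathfrak q}$ to $\mathbb Z_p$. Each eigenvalue $\lambda$ satisfies $v(f_{\mathfrak q}(\lambda))\ge t'$, so $v(\lambda-\alpha)\ge t'/2g$ for some root $\alpha$ of $f_{\mathfrak q}$. By (9), there are roots $\alpha_{\mathfrak q,1},\dots,\alpha_{\mathfrak q,k}$ of each $f_{\mathfrak q}$, possibly repeated, such that
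$$\beta=\prod_{\mathfrak q\mid q}(\alpha_{\mathfrak q,1}\cdots\alpha_{\mathfrak q,k})^{e_{\mathfrak q}}-1$$
has $v(\beta)\ge t'/2g$.

All these roots have complex absolute value at least $1$, and those at the place of good reduction have absolute value greater than $1$. Hence $\beta\ne0$. It is an algebraic integer of bounded degree with bounded conjugates, so its norm is bounded. This bounds $p^{t'}$, and hence $p^t$. ∎

## References

[BD] B. S. Banwait and M. Derickx, *Towards strong uniformity for isogenies of prime degree*, arXiv:2302.08350.

[Elk] N. D. Elkies, *On elliptic K-curves*, in Modular curves and abelian varieties, Progr. Math. 224, Birkhäuser, 2004.

[Ell] J. S. Ellenberg, *Galois representations attached to ℚ-curves and the generalized Fermat equation $A^4+B^2=C^p$*, Amer. J. Math. 126 (2004).

[FC] G. Faltings and C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.

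[LF] S. Le Fourn, *Surjectivity of Galois representations associated with quadratic ℚ-curves*, Math. Ann. 365 (2016).

[LL] Á. Lozano-Robledo and B. Lundell, *Bounds for the torsion of elliptic curves over extensions with bounded ramification*, Int. J. Number Theory 6 (2010).

[LR1] Á. Lozano-Robledo, *Ramification in the division fields of elliptic curves with potential supersingular reduction*, Res. Number Theory 2 (2016).

[LR2] Á. Lozano-Robledo, *Uniform boundedness in terms of ramification*, Res. Number Theory 4 (2018).

[MB] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem II*, Ann. Sci. École Norm. Sup. 22 (1989).

[Me] L. Merel, *Bornes pour la torsion des courbes elliptiques sur les corps de nombres*, Invent. Math. 124 (1996).

[Mo] F. Momose, *Isogenies of prime degree over number fields*, Compositio Math. 97 (1995).

[Pa] P. Parent, *Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres*, J. reine angew. Math. 506 (1999); numbering as in arXiv:alg-geom/9611022.

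[Se] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).

[ST] J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968).
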